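\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\noindent{\bf Proof.\,}}{\quad$\blacksquare$\medskip}

\begin{document}

\title{Nonexistence of an Attracting Slow Manifold\\
for the Forced, Dissipative PE$\alpha$ Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holm, Marsden and Ratiu asked whether their nonlinearly dispersive
primitive equations, the PE$\alpha$ model, acquire a slow manifold under
dissipation and forcing. We show that in general they do not. Take any
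periodic layer, any viscosity and Burger number, and any filter width
$\alpha\ge0$ that is small enough relative to the layer. We construct a
steady force, independent of the Rossby number $\epsilon$, with two
properties for all small $\epsilon$ outside a discrete set:
\begin{enumerate}
\item two trajectories on the attractor can differ by a free inertial
oscillation, with frequency of order $1/\epsilon$, to any accuracy and
for any length of time;
\item every attracting graph over the geostrophic variables has Lipschitz
constant at least of order $1/\epsilon$.
\end{enumerate}
The ordinary primitive equations are the case $\alpha=0$. The proof uses
no exponential asymptotics. Wave emission is computed at a moderate
rotation rate and carried to rapid rotation by analytic continuation in
the Coriolis parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

Rapidly rotating stratified fluids support both slow geostrophic motion
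and fast inertia--gravity waves. Leith [1980] and Lorenz [1980] proposed
that the slow motion takes place on an invariant manifold free of these
waves, on which a forced and damped flow eventually settles. Holm, Marsden
and Ratiu [1999] derived the PE$\alpha$ model by adding a gradient term to
the kinetic energy in the Euler--Poincar\'e formulation of geophysical
fluid dynamics. They expected the resulting filter to moderate gravity
waves, and they left open whether the model has a slow manifold once
dissipation and forcing are added. This paper gives a negative answer.

The model has since been implemented in an ocean circulation code by Hecht
et al.\ [2008], and a variant has been derived by geometric averaging by
Badin, Oliver and Vasylkevych [2018]. Seitz and Wingate [2025] obtained the
leading order slow and fast dynamics of its nonhydrostatic counterpart.
Leading order theories cannot settle the question, because the waves at
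issue are expected to be smaller than every power of the Rossby number.

For $\alpha=0$ the subject has a long history, reviewed by Vanneste [2013].
Lorenz and Krishnamurthy [1987] found numerically, in a forced and damped
five-mode model, that an orbit leaving an unstable steady state develops
gravity waves. That model was analyzed further by Jacobs [1991] and Lorenz
[1992], and with Melnikov's method by Camassa [1995]. Vanneste and Yavneh
[2004] computed exponentially small wave generation for sheared
disturbances of an unbounded inviscid Couette flow. For the full viscous
primitive equations with steady Gevrey forcing, Temam and Wirosoetisno
[2010, 2011] proved that the global attractor is exponentially close to an
approximately invariant slow manifold. Exact slow manifolds are widely
believed not to exist. However, we know of no earlier proof that free waves
survive on the attractor of the untruncated equations when the viscosity
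and a steady force are held fixed and the Rossby number tends to zero.

We follow Lorenz and Krishnamurthy in looking at orbits that leave a steady
state. Ours are close to a depth-independent orbit which connects two
steady states and does not feel the rotation. A depth-dependent
perturbation grows out of the first state, and we ask whether it arrives at
the second without a wave. This is a question about the kernel of an
operator that depends linearly on the Coriolis parameter. We show that the
operator is semi-Fredholm however fast the rotation is, so that it is
enough to answer the question at one rotation rate. The answer there is
given by an integral of Melnikov type.

\paragraph{Organization of the Paper.} In \S\ref{sec-model} we recall the
model and state the result. In \S\ref{sec-col} we linearize about
depth-independent flows and introduce the emission integral. The force and
the connecting orbit are constructed in \S\ref{sec-kol}. The estimates that
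are uniform in the rotation rate, and the continuation argument, are in
\S\ref{sec-emit}. We return to the nonlinear equations in
\S\ref{sec-proof}.

\section{The PE$\alpha$ Model with Dissipation and Forcing}
\label{sec-model}

\subsection{The Equations of Motion}

\paragraph{Assumptions and Notation.} The fluid fills the layer
$0\le z\le H$ and has horizontal periods $L_1,L_2$. Its horizontal velocity
is $u$ and its vertical velocity is $w$. The operators
$\nabla,\Delta,\dv,\curl$ are horizontal, a subscript $3$ marks their three
dimensional versions, and $u^\perp=(-u_2,u_1)$. The Coriolis parameter is
$f=1/\epsilon$ and the buoyancy frequency is $Bf$, with $B>0$ fixed.

\paragraph{The Lagrangian.} The ideal PE$\alpha$ model has the reduced
Lagrangian
\[
l=\int d^3x\,\Big[D\Big(\tfrac12|u|^2+\tfrac{\alpha^2}{2}|\nabla_3u|^2
+u\cdot R-bz\Big)-p_0(D-1)\Big],\qquad \curl R=f,
\]
in which the buoyancy $b$ and the volume element $D$ are advected. Its
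Kelvin--Noether theorem reads
$\frac{d}{dt}\oint(v+R)\cdot dx=-\oint b\,dz$, where
$v=(1-\alpha^2\Delta_3)u$.

\paragraph{The Euler--Poincar\'e Equations.} Write $b=-B^2f^2z+Bf\rho$, and
add a steady force $F$ and diffusion with coefficient $\nu>0$. With a
modified pressure $p$, the equations are
\begin{equation}\label{PE}
\begin{aligned}
v_t+(u\cdot\nabla+w\partial_z)v+v_j\nabla u^j+fu^\perp+\nabla p
 &=\nu\Delta_3v+F,\\
v_j\partial_zu^j+\partial_zp+Bf\rho&=0,\\
\rho_t+(u\cdot\nabla+w\partial_z)\rho-Bfw&=\nu\Delta_3\rho,\\
\dv u+\partial_zw&=0.
\end{aligned}
\end{equation}
As in Temam and Wirosoetisno [2010], the fields are $2H$-periodic in $z$,
with $u,p$ even and $w,\rho$ odd, and $u$ has zero volume mean. At
$\alpha=0$ these are the ordinary primitive equations. The term
$v_j\partial_zu^j$ is produced by the Lagrangian, but it is absent from the
PE$\alpha$ system displayed by Holm, Marsden and Ratiu [1999]. A remark in
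\S\ref{sec-proof} shows that for $\alpha>0$ the result holds without it too.

Put $W=(u,\rho)$, and let $X^s$ be the space of states with the norm
\[
|W|_s=|(1-\Delta_3)^{s/2}W|_0,\qquad |W|_0^2=\int(u\cdot v+\rho^2)\,d^3x .
\]
Eliminating $w$ and $p$ turns (\ref{PE}) into
\begin{equation}\label{abs}
W_t=\mathcal V(W):=\nu\Delta_3W-f\mathcal SW+\mathcal B(W,W)+\widetilde F .
\end{equation}
Here $\mathcal S$ is a skew-adjoint Fourier multiplier of order at most
one, independent of $f$. The bilinear map
$\mathcal B:X^s\times X^s\to X^{s-1}$ is bounded for $s\ge4$. (When
$\alpha=0$, use $v_j\partial_zu^j=\partial_z|u|^2/2$.) Thus (\ref{abs}) is
semilinear parabolic and defines a smooth local semiflow on these spaces.

\subsection{Slow Manifolds}

The {\bfi attractor} $\mathcal A_\epsilon$ is the set of values $W(0)$ of
solutions that are bounded in $X^4$ on $(-\infty,0]$. It consists of smooth
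states. It equals the global attractor whenever the latter exists, as it
does for $\alpha=0$ (Cao and Titi [2007], Ju [2007]). Call a closed set
$\mathcal M$ {\bfi attracting} if solutions approach it as $t\to\infty$,
uniformly for data in bounded sets. Starting a solution in the remote past
shows that $\mathcal A_\epsilon\subset\mathcal M$.

Let $P$ be the orthogonal projection onto $\ker\mathcal S$, the space of
states in geostrophic and hydrostatic balance. There are two natural ways
to require that $\mathcal M$ be slow. For some $s\ge0$ and all smooth
$W,W'\in\mathcal M$, one may ask that
\begin{equation}\label{S1}
|(1-P)(W-W')|_0\le K\,|P(W-W')|_s ,
\end{equation}
so that the fast variables are a Lipschitz function of the slow ones.
Alternatively, without choosing slow variables, one may ask that
\begin{equation}\label{S2}
|\mathcal V(W)-\mathcal V(W')|_0\le K\,|W-W'|_s .
\end{equation}
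Formal balance expansions give $K=O(\epsilon)$ in (\ref{S1}) and $K=O(1)$
in (\ref{S2}). We ask much less. A {\bfi slow manifold} will mean a family
of attracting sets $\mathcal M_\epsilon$ that satisfies either condition,
on bounded sets, with $K=o(1/\epsilon)$.

\begin{thm}[Free waves on the attractor.]\label{main}
Given $L_1,L_2,H,B>0$, there is $\alpha_0>0$ with the following property.
For every $\alpha\in[0,\alpha_0)$ and $\nu>0$ there are a divergence free
trigonometric polynomial $F(x,y)$ and a depth-independent solution
$W^0(t)$ of (\ref{PE}), both independent of $\epsilon$, such that $W^0$
tends to steady states as $t\to\pm\infty$. There are also $\epsilon_0>0$
and a set $\Sigma$, finite or a sequence tending to zero, such that the
following hold for $\epsilon\in(0,\epsilon_0)\setminus\Sigma$.
\begin{enumerate}
\item[{\bf i}] The solution $W^0$ belongs to a $C^1$ family of solutions
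$W^\delta$ in $\mathcal A_\epsilon$, defined up to any given time when
$\delta$ is small. The derivative $Y=\partial_\delta W^\delta|_{\delta=0}$
satisfies
\begin{equation}\label{Yasym}
Y(t)=\re\big(e^{\lambda t}\Phi\big)+o\big(e^{t\re\lambda}\big)
\qquad(t\to+\infty)
\end{equation}
in every $X^s$, with $\Phi\ne0$.
\item[{\bf ii}] The mode $e^{\lambda t}\Phi$ is an inertial oscillation:
with constants independent of $\epsilon$,
\[
\Big|\lambda-\frac{i}{\epsilon(1+\alpha^2\pi^2/H^2)}\Big|\le C,\qquad
|\Phi|_s\le C_s|\Phi|_0,\qquad |P\Phi|_s\le C_s\,\epsilon\,|\Phi|_0 .
\]
\end{enumerate}
\end{thm}

\begin{cor}[No slow manifold.]\label{noslow}
For this force and all small $\epsilon\notin\Sigma$, either of (\ref{S1})
and (\ref{S2}) on $\mathcal A_\epsilon$, or just on its part near the orbit
$W^0$, implies $K\ge c_s/\epsilon$ with $c_s>0$ independent of $\epsilon$.
Hence (\ref{PE}) has no slow manifold.
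\end{cor}

\begin{pf}
Apply the condition to $W^\delta(t)$ and $W^0(t)$, divide by $|\delta|$ and
let $\delta\to0$. This gives $|(1-P)Y|_0\le K|PY|_s$, or
$|Y_t|_0\le K|Y|_s$, for all $t$. The mean of $|\re(e^{i\theta}\Phi)|_0^2$
over $\theta$ is $|\Phi|_0^2/2$. Letting $t\to\infty$ along times of a
suitable phase, we obtain $2^{-1/2}-C_0\epsilon\le KC_s\epsilon$ in the
first case and $2^{-1/2}|\lambda|\le KC_s$ in the second.
\end{pf}

\paragraph{Remark.} By scaling, $\alpha_0$ is proportional to the size of a
layer of given shape. Thus every $\alpha>0$ is covered in all sufficiently
large layers. The case $\alpha>0$ is not obtained by perturbing $\alpha=0$:
the wavelength of our force is proportional to $\alpha$, so the filter acts
on the flow at leading order.

\section{Columnar Flows and Their Perturbations}\label{sec-col}

Until \S\ref{sec-proof} we take $\nu=1$ and horizontal periods $2\pi/\beta$
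in $x$ and $2\pi$ in $y$, where $\frac12<\beta<1$. Horizontal averages are
written $\av{\cdot}$, and $\{a,b\}=a_xb_y-a_yb_x$. The words {\it even} and
{\it odd} now refer to the map $(x,y)\mapsto(-x,-y)$.

\paragraph{The Columnar Equation.} Let $u=U=\nabla^\perp\Psi(x,y,t)$ and
$w=\rho=0$. Put
\[
\Lambda=-\Delta(1-\alpha^2\Delta),\qquad V=(1-\alpha^2\Delta)U,\qquad
Z=\curl V=-\Lambda\Psi .
\]
The Coriolis force is a gradient, so for every $f$ the system (\ref{PE})
reduces to
\begin{equation}\label{2D}
Z_t+\{\Psi,Z\}=\Delta Z+G,\qquad G=\curl F .
\end{equation}
On functions of mean zero, its linearization is $q_t=Lq$, where
\begin{equation}\label{L}
Lq=\Delta q-\{\Psi,q\}-\{\psi,Z\},\qquad q=-\Lambda\psi .
\end{equation}
We always take $G$ and $\Psi$ even, so that $L$ preserves parity.

\paragraph{The Baroclinic Equations.} Linearize (\ref{PE}) about such a
flow, with velocity perturbation $e^{-m^2t}u(x,y,t)\cos mz$ and density
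perturbation $e^{-m^2t}\eta(x,y,t)\sin mz$. From now on $W=(u,\eta)$
denotes these amplitudes, and
\[
\mu=1+\alpha^2m^2,\qquad v=(\mu-\alpha^2\Delta)u,\qquad \zeta=\curl v,
\qquad c=Bf/m .
\]
The hydrostatic relation gives the pressure amplitude $c\eta-V\cdot u$.
Linearizing the identity
$u\cdot\nabla v+v_j\nabla u^j=(\curl v)u^\perp+\nabla(u\cdot v)$, we find
\begin{align}
v_t+\zeta U^\perp+\nabla(U\cdot v)+(f+Z)u^\perp+c\nabla\eta&=\Delta v,
\label{lin1}\\
\mathcal D\eta+c\dv u&=0,\label{lin2}
\end{align}
where $\mathcal D=\partial_t+U\cdot\nabla-\Delta$. We abbreviate this
system as $W_t=A(t)W$ and restrict it to the invariant class in which $u$
is even and $\eta$ is odd. Note that $A$ is affine in $f$.

\paragraph{The Mean Momentum.} Decompose
$u=\bar u+\nabla^\perp\psi+\nabla\chi$, with $\bar u=\av u$. Then
$\zeta=-\Lambda\psi+\alpha^2m^2\Delta\psi$. Integration by parts gives
$\av{\Lambda\psi\,\nabla\Psi+\Lambda\Psi\,\nabla\psi}=0$ and
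$\av{Z\nabla^\perp\chi}=-\av{V\dv u}$. The average of (\ref{lin1}) is
therefore
\begin{equation}\label{mean}
\mu\bar u_t+f\bar u^\perp=\av{V\dv u}+\alpha^2m^2\av{\Delta\psi\,\nabla\Psi}.
\end{equation}
This is a forced inertial oscillator. Identify horizontal vectors with
complex numbers, so that $\bar u^\perp=i\bar u$, and put $h=c\eta$. If $W$
decays exponentially as $t\to\pm\infty$, then (\ref{lin2}) and (\ref{mean})
imply
\begin{equation}\label{exact}
\int_{\mathbb R}e^{ift/\mu}\Big[\av{V\,\mathcal Dh}
-\alpha^2B^2f^2\av{\Delta\psi\,\nabla\Psi}\Big]dt=0 .
\end{equation}

\paragraph{The Emission Integral.} We shall see that, as $m\to0$, such a
solution tends to $u=\nabla^\perp\psi$ with $q_t=Lq$. The divergence of
(\ref{lin1}) then gives $h=f\psi+r$, where
\begin{equation}\label{r}
r=-\Delta^{-1}\dv\big(qU^\perp+Zu^\perp+\nabla(U\cdot v)\big),\qquad
u=\nabla^\perp\psi,\quad v=(1-\alpha^2\Delta)u .
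\end{equation}
For a solution of $q_t=Lq$ that decays exponentially at both ends, we
accordingly define the {\bfi emission integral}
\begin{equation}\label{I}
I(f)=\int_{\mathbb R}e^{ift}\Big[\av{V\,\mathcal D(f\psi+r)}
-\alpha^2B^2f^2\av{\Delta\psi\,\nabla\Psi}\Big]dt .
\end{equation}
For a time-independent $\Psi$ and a real eigenpair $Lq=\sigma q$, define
also
\begin{equation}\label{Gamma}
\Gamma=\av{V(\sigma+U\cdot\nabla-\Delta)(i\sigma\psi+r)}
+\alpha^2B^2\sigma^2\av{\Delta\psi\,\nabla\Psi}.
\end{equation}

\begin{lem}\label{lem-I}
Let $\Psi(t)$ be bounded with all its derivatives. Suppose that
$\Psi\to\Psi_-$ and $e^{-\sigma t}q\to q_-$ smoothly as $t\to-\infty$,
where $(\sigma,q_-)$ is an eigenpair at $\Psi_-$ with $\Gamma\ne0$. Then
$I(f_*)\ne0$ for some $f_*\ge1$.
\end{lem}

\begin{pf}
Let $g_1=\av{V\mathcal D\psi}$, $g_2=\av{V\mathcal Dr}$ and
$g_3=\av{\Delta\psi\nabla\Psi}$. Integration by parts shows that $I$ is the
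Fourier transform of $ig_1'+g_2+\alpha^2B^2g_3''$. This function decays
exponentially, so $I$ is real analytic. It equals
$e^{\sigma t}(\Gamma+o(1))$ as $t\to-\infty$, so $I\not\equiv0$.
\end{pf}

\section{A Connecting Orbit near Kolmogorov Flow}\label{sec-kol}

The Kolmogorov flow $\Psi=\kappa\cos y$ solves (\ref{2D}) with
$G=-(1+\alpha^2)\kappa\cos y$. For $\alpha=0$ its instability and
bifurcation go back to Meshalkin and Sinai [1961] and Yudovich [1965]; see
also Matsuda and Miyatake [2002]. Ilyin and Titi [2003] used its
instability for $\alpha>0$. The long wave calculation below is of the kind
in Sivashinsky [1985]. We prove what we need for every $\alpha\ge0$.

\subsection{The Primary Bifurcation}

At Kolmogorov flow,
\[
L=\Delta-\kappa\sin y\,\partial_xE,\qquad E=1-(1+\alpha^2)\Lambda^{-1}.
\]
The symbol $e_k$ of $E$ has the sign of $|k|^2-1$. The operator $L$
preserves each {\it harmonic}, that is, each space of functions
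$e^{ij\beta x}g(y)$. Since $\sin y\,\partial_x$ is skew,
\begin{equation}\label{form}
\re\,(Lq,Eq)=-\sum_k|k|^2e_k|q_k|^2 .
\end{equation}

\begin{lem}\label{lem-spec}
For every $\kappa$, the operator $L$ has exactly one eigenvalue with real
part greater than $-1$ on even functions, and exactly one on odd functions.
These eigenvalues are real, algebraically simple and equal.
\end{lem}

\begin{pf}
For $j=0$ we have $L=\partial_y^2\le-1$. For $|j|\ge2$ we have $E>0$, and
(\ref{form}) bounds the real parts by $-4\beta^2<-1$. For $j=1$,
\[
\re\,((L+1)q,Eq)=-\sum(|k|^2-1)e_k|q_k|^2<0\qquad(q\ne0),
\]
so no eigenvalue has real part $-1$. The number of eigenvalues to the right
of that line is thus independent of $\kappa$, and it is one at $\kappa=0$.
The matrix of $L$ in the Fourier basis is real. Hence this eigenvalue is
real, and its eigenfunction may be given real Fourier coefficients. The
real and imaginary parts of that eigenfunction are even and odd.
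\end{pf}

\begin{lem}\label{lem-pitch}
Fix $\alpha\ge0$. For all $\beta\in(\frac12,1)$ outside a discrete set,
Kolmogorov flow undergoes a nondegenerate pitchfork bifurcation in the even
class at some $\kappa_*>0$.
\end{lem}

\begin{pf}
Put $X=\beta x$ and $\Psi=\beta^{-1}\Theta(X)+\varphi(X,y)$, where
$\varphi$ has zero $y$-mean. Let $\widetilde Z=-\Lambda\varphi$ and
$M=1-\alpha^2\beta^2\partial_X^2$. The steady equation splits into a
fluctuating part and a $y$-mean. After dividing the mean by $\beta^3$ and
integrating it once in $X$, these read
\begin{gather}
\Theta'\widetilde Z_y-\beta^2\varphi_yM\Theta'''
+\beta\big(\varphi_X\widetilde Z_y-\varphi_y\widetilde Z_X\big)^{\sim}
=\Delta\widetilde Z-(1+\alpha^2)\kappa\cos y,\label{fl}\\
\av{\varphi\,(M-2\alpha^2\partial_y^2)\varphi_{XXy}}_y-M\Theta'''=0.
\label{mn}
\end{gather}
Here $\sim$ removes the $y$-mean, and the constant of integration vanishes
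by parity. Both equations are polynomial in $\beta$.

Let $a$ be the coefficient of $\cos X$ in $\Theta$. The compression of $L$
to all the other even modes is invertible, because it is $\partial_y^2$ on
the harmonic $j=0$ and (\ref{form}) is definite on the rest. So the
Lyapunov--Schmidt method reduces the problem to the $\sin X$ coefficient of
(\ref{mn}). By the symmetry $X\mapsto X+\pi$ this has the form
\[
d_1(\kappa,\beta)\,a+d_3(\kappa,\beta)\,a^3+O(a^5)=0 .
\]
The symmetry $\Psi\mapsto-\Psi(X+\pi,\pi-y)$ fixes both $\cos y$ and
$\cos X$, so $\Theta$ has no second harmonic. Hence $d_1$ and $d_3$ are
found by setting $\Theta=a\cos X$ and solving (\ref{fl}) to order $a^3$.
This requires inverting the compression of $L$ to functions of zero
$y$-mean on finitely many harmonics. By (\ref{form}) that is possible for
all $|\beta|<1$; when $j\beta=0$ the operator is $\partial_y^2$. Thus $d_1$
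and $d_3$ are real analytic on $\mathbb R\times(-1,1)$.

At $\beta=0$, equation (\ref{fl}) has the solution
$\varphi=\re\big(\kappa e^{iy}/(1+i\Theta')\big)$, and the left side of
(\ref{mn}) becomes
\[
\Big(\frac{\theta\,\Theta''}{(1+\Theta'^2)^2}-\Theta''\Big)',\qquad
\theta=\tfrac12(1+2\alpha^2)\kappa^2 .
\]
It follows that $d_1=\theta-1$ and $d_3=-\theta/2$ at $\beta=0$.

Now let $0<\beta<1$. On the first harmonic write $\xi=Eq$ and
$\tau=\kappa\beta/2$. Then
\[
(Lq)_n=-b_n\xi_n+\tau(\xi_{n+1}-\xi_{n-1}),\qquad
b_n=(\beta^2+n^2)/e_{(\beta,n)},
\]
with $b_0<0$ and $b_n=b_{-n}>0$ for $n\ge1$. On sequences indexed by
$n\ge1$, let $D=\operatorname{diag}(b_n)$, let
$(T\xi)_n=\xi_{n+1}-\xi_{n-1}$ with $\xi_0=0$, and let $\delta_1$ be the
first basis vector. Eliminating the modes $n\ne0$ shows that $d_1$ is a
nonzero $\kappa$-independent multiple of $|b_0|-2N(\tau)$, where
\[
N(\tau)=\tau^2\big((D-\tau T)^{-1}\delta_1,\delta_1\big)
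=b_1^{-1}\tau^2\big((1+\tau^2S^*S)^{-1}\delta_1,\delta_1\big)
\]
and $S=D^{-1/2}TD^{-1/2}$ is skew. Thus $N(0)=0$, and $N'>0$ for $\tau>0$.

Moreover $N$ is unbounded. Indeed, $N=(D\xi,\xi)$ for
$\xi=\tau(D-\tau T)^{-1}\delta_1$. If $N$ were bounded, a weak limit of
$\xi$ in $\ell^2$ as $\tau\to\infty$ would solve $-T\xi=\delta_1$. This
forces $\xi_2=\xi_4=\dots=-1$, which is impossible.

So for every $\beta\in[0,1)$ the function $d_1$ has a unique positive zero
$\kappa_*(\beta)$, and this zero is simple. Then
$d_3(\kappa_*(\beta),\beta)$ is analytic on $[0,1)$ and equals $-\frac12$
at $\beta=0$. Its zeros are therefore isolated.
\end{pf}

\subsection{The Choice of the Force}

By Lemma \ref{lem-spec}, the leading odd eigenvalue $\sigma$ and its
normalized eigenfunction continue analytically to all even $\Psi$ in a
convex neighborhood $\mathcal U$ of the segment
$\{\kappa\cos y:0\le\kappa\le\kappa_*\}$, taken in a Sobolev space of high
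order. So (\ref{Gamma}) defines a real analytic function $\Gamma(\Psi)$ on
$\mathcal U$. We can therefore test it near the state of rest, where
$\sigma=-\beta^2$ and $\psi=\sin\beta x$.

\begin{lem}\label{lem-Gamma}
The zero set of $\Gamma$ is nowhere dense in $\mathcal U$.
\end{lem}

\begin{pf}
It suffices to show that $\Gamma\not\equiv0$. If $\Psi=O(\delta)$, then
$V$, $r$ and $(\sigma+U\cdot\nabla-\Delta)\psi$ are $O(\delta)$, so the
first term of (\ref{Gamma}) is $O(\delta^2)$. For $\alpha>0$, the choice
$\Psi=\delta\cos\beta x$ therefore gives
$\Gamma=\frac12\alpha^2B^2\beta^7\delta+O(\delta^2)$.

For $\alpha=0$, take $\Psi=\delta(\cos y+\cos\vartheta)$ with
$\vartheta=\beta x+y$. In complex notation,
$V=\delta\big(\sin y+(1-i\beta)\sin\vartheta\big)$. The eigenvalue equation
and (\ref{r}) give, up to $O(\delta^2)$,
\begin{align*}
(\sigma+U\cdot\nabla-\Delta)\psi
&=\{\Psi,\sin\beta x\}+\Delta^{-1}\{(\Delta+\beta^2)\Psi,\sin\beta x\}\\
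&=\delta\beta\Big(\sin y+\frac{\sin\vartheta}{1+\beta^2}\Big)+\cdots,\\
r=2\beta^2\Delta^{-1}(\sin\beta x\;\partial_yU_1)
&=\delta\beta^2\Big(\sin y-\frac{\sin\vartheta}{1+\beta^2}\Big)+\cdots,
\end{align*}
where the dots are modes orthogonal to $V$. Hence, up to $O(\delta^3)$,
\[
\Gamma=\frac{\delta^2}{2}\Big[-i\beta^3+\beta^2(1-\beta^2)
-\frac{(1-i\beta)(i\beta^3+\beta^2)}{1+\beta^2}\Big]
=-\frac{\delta^2\beta^3}{2}(\beta+i),
\]
which is not zero.
\end{pf}

\begin{prop}[The connecting orbit.]\label{orbit}
Let $\alpha\ge0$, and let $\beta$ be as in Lemma \ref{lem-pitch}. There are
an even trigonometric polynomial $G$ and an even solution $\Psi(t)$ of
(\ref{2D}) that converges exponentially, with all derivatives, to steady
states $\Psi_\pm$ as $t\to\pm\infty$. The linearizations $L_\pm$ at
$\Psi_\pm$, restricted to odd functions, have the following properties.
\begin{enumerate}
\item[{\bf i}] $L_-$ has a simple eigenvalue $\sigma>0$, and
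$\Gamma(\Psi_-)\ne0$.
\item[{\bf ii}] The other eigenvalues of $L_-$, and all those of $L_+$,
have negative real part.
\end{enumerate}
If $\alpha>0$, the orbit persists for nearby $\alpha$ and depends
continuously on $\alpha$, uniformly in $t$.
\end{prop}

\begin{pf}
In the even class the center manifold at $\kappa_*$ is one dimensional. We
apply exchange of stability (Crandall and Rabinowitz [1973]; Henry [1981],
Chapter 6). For $\kappa$ close to $\kappa_*$ on one side, there is an
$x$-dependent steady state $\Psi^\sharp$ near $\kappa\cos y$. In the even
class both states are hyperbolic, one has a single unstable direction, the
other is stable, and an orbit runs from the first to the second. Call them
$\Psi_-$ and $\Psi_+$; we need not know which is Kolmogorov flow. An orbit
from a hyperbolic state to a sink persists under small changes of the even
force, and of $\alpha$ when $\alpha>0$.

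Now consider odd functions. At both states, all eigenvalues but the leading
one have real part below $-\frac12$. At Kolmogorov flow the leading one has
the required sign, by Lemma \ref{lem-spec}. At $\Psi^\sharp$ it is zero,
with eigenfunction $\partial_xZ^\sharp$. Replace $G$ by
$G+\delta Z^\sharp$, and let $Z_\delta$ be the continuation of $Z^\sharp$.
Differentiating the steady equation in $x$ gives
$L\,\partial_xZ_\delta=-\delta\,\partial_xZ^\sharp$. Pairing this with the
adjoint eigenfunction shows that the zero eigenvalue moves to
$-\delta+o(\delta)$. We choose a small $\delta$ that gives it the required
sign.

All the properties obtained so far are open in $G$, and $G\mapsto\Psi_-$ is
a local homeomorphism. By Lemma \ref{lem-Gamma}, a further small change
makes $G$ a trigonometric polynomial with $\Gamma(\Psi_-)\ne0$.
\end{pf}

\section{Emission of Inertial Oscillations}\label{sec-emit}

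\paragraph{Assumptions and Notation.} Fix $\alpha_1\ge0$ and the orbit of
Proposition \ref{orbit} for this value. If $\alpha_1>0$, we let $\alpha$
range over a small interval $\mathcal J$ around $\alpha_1$. If
$\alpha_1=0$, we put $\mathcal J=\{0\}$. Fix $\gamma\in(0,\frac1{32}]$ so
that $2\gamma$ is less than the rates of convergence of $\Psi(t)$, and less
than the distance from the spectra of $L_\pm$ to the imaginary axis. {\it
The constants in the estimates below are independent of $f\ge1$, of
$\alpha\in\mathcal J$ and of small $m>0$.}

For the amplitudes $W=(u,\eta)$ we use the $X^0$ and $X^1$ norms
\[
|W|^2=\av{u\cdot v+\eta^2},\qquad \|W\|^2=|\nabla W|^2+\mu|\bar u|^2 .
\]
Since $\beta>\frac12$, we have $|W|\le2\|W\|$. Vorticities are measured in
the spaces $Q^s$ of odd functions, with
$|q|_{Q^s}^2=\sum|k|^{2s}|q_k|^2/\Lambda_k$, where $\Lambda_k$ is the
symbol of $\Lambda$. The maps $W\mapsto\zeta$ and $W\mapsto\eta$ are
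bounded from $X^s$ to $Q^s$.

\subsection{Estimates Uniform in the Rotation Rate}

The next lemma shows that (\ref{lin1})--(\ref{lin2}) is triangular up to
errors of order $m$. Its variable $\tilde q$ is suggested by Kelvin's
theorem: it is the perturbation of the absolute vorticity, with the part
due to the divergent displacement $-c^{-1}\nabla\Delta^{-1}\eta$ removed.
The correction to the energy is an explicit form of averaging over fast
waves, as in Schochet [1994].

\begin{lem}[Triangular form.]\label{lem-tri}
Let the background be $\Psi(t)$, $\Psi_-$ or $\Psi_+$, and put
\[
\tilde u=\bar u+\frac{\av{V\eta}}{\mu c},\qquad
\tilde q=\zeta-\frac1c\dv\big((f+Z)\nabla\Delta^{-1}\eta\big).
\]
For small $m$ there is a quadratic form $\mathcal E$, with
$\frac14|W|^2\le\mathcal E\le|W|^2$, such that every solution satisfies
\begin{align}
\tilde u_t+(f/\mu)\,\tilde u^\perp&=O(m\|W\|),\label{T1}\\
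\tilde q_t-L\tilde q&=O(|\tilde u|+m\|W\|)\quad\hbox{in }Q^{-1},\label{T2}\\
\mathcal E_t+2\gamma\mathcal E+\tfrac14\|W\|^2
&\le C\big(|\tilde q|_{Q^0}^2+|\tilde u|^2\big).\label{T3}
\end{align}
\end{lem}

\begin{pf}
We use throughout that $1/c\le f/c=m/B$. In particular $\tilde u-\bar u$
and $\tilde q-\zeta$ are $O(m|W|)$, the latter in $Q^0$. Substituting
$\dv u=-c^{-1}\mathcal D\eta$ into (\ref{mean}) gives (\ref{T1}).

The curl of (\ref{lin1}), combined with (\ref{lin2}), is
\[
\mathcal D\big(\zeta-(f/c)\eta\big)+\{\psi,Z\}+\bar u\cdot\nabla Z
+\dv(Z\nabla\chi)=0 .
\]
Here $\nabla\chi=-c^{-1}\nabla\Delta^{-1}\mathcal D\eta$. The term with
$\eta_t$ is absorbed by the definition of $\tilde q$. The other terms
coming from $\nabla\chi$, and the term containing $Z_t$, are $O(m\|W\|)$ in
$H^{-1}\subset Q^{-1}$. Also $\psi=-\Lambda^{-1}\tilde q+O(m|W|)$ in $H^1$.
This proves (\ref{T2}).

The terms containing $f$ and $c$ drop out of the energy balance, which is
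\[
\tfrac12\tfrac{d}{dt}|W|^2+|\nabla W|^2
=-\av{\zeta\,U^\perp\cdot u}+\av{(U\cdot v)\dv u}.
\]
The first term on the right is at most $C|\zeta|_{Q^0}\|W\|$. To treat the
second, let a subscript $n$ denote truncation to wavenumbers $|k|\le n$.
The bilinear form $\av{(U\cdot v)\dv u'}$ is bounded both by $C|W|\,\|W'\|$
and by $C\|W\|\,|W'|$. So truncation changes the second term by at most
$Cn^{-1}\|W\|^2$. Now put $J=c^{-1}\av{\eta_n\,U\cdot v_n}$. Then
$|J|\le C_nm|W|^2$, and the equations give
\[
J_t=-\av{(U\cdot v_n)\dv u_n}-\av{\eta_n\,U\cdot\nabla\eta_n}
+O(C_nm|W|^2).
\]
The middle term vanishes because $\dv U=0$. Set
$\mathcal E=\frac12|W|^2+J$, and choose first $n$ large and then $m$ small.
Adding $\mu|\bar u|^2$ to both sides, we obtain
$\mathcal E_t+\frac12\|W\|^2\le C(|\tilde q|^2_{Q^0}+|\tilde u|^2)$.
Finally, $2\gamma\mathcal E\le\frac14\|W\|^2$.
\end{pf}

Let $A_\pm$ be the limits of $A(t)$. They are first order perturbations of
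$\Delta$, and so they are sectorial with compact resolvent.

\begin{lem}[The limiting spectra.]\label{lem-ends}
For small $m$ and all $f\ge1$ the following hold.
\begin{enumerate}
\item[{\bf i}] $A_-$ has no eigenvalue with $\re\lambda=\gamma$, and at
least one with $\re\lambda>\gamma$.
\item[{\bf ii}] The spectrum of $A_+$ in $\re\lambda\ge-\gamma$ consists of
at most one pair $\lambda,\bar\lambda$ of simple eigenvalues, and
$|\lambda-if/\mu|\le Cm<\gamma$. The eigenfunction satisfies
$|\Phi|_s\le C_s|\Phi|_0$ and $|P\Phi|_s\le C_sf^{-1}|\Phi|_0$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $\Phi$ be an eigenfunction of $A_\pm$ with $\re\lambda\ge-\gamma$. We
apply Lemma \ref{lem-tri} to the real and imaginary parts of
$e^{\lambda t}\Phi$. Adding the two inequalities (\ref{T3}) gives
$\|\Phi\|\le C(|\tilde q|_{Q^0}+|\tilde u|)$. The resolvent
$Q^{-1}\to Q^1$ of $L_+$ is bounded on $\re\lambda\ge-\gamma$, and that of
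$L_-$ is bounded on $\re\lambda=\gamma$. In either case (\ref{T2}) gives
$|\tilde q|_{Q^0}\le C(|\tilde u|+m\|\Phi\|)$, and so
$\|\Phi\|\le C|\tilde u|$. Then (\ref{T1}) places $\lambda$ within $Cm$ of
$\pm if/\mu$. This excludes $\re\lambda=\gamma$ in {\bf i} and locates the
eigenvalues in {\bf ii}.

Suppose that all eigenvalues of $A_-$ had $\re\lambda<\gamma$. Let
$q_-=-\Lambda\psi_-$ be the unstable eigenfunction of $L_-$, and solve
$W_t=A_-W$ with $W(0)=(\nabla^\perp\psi_-,0)$. Use $L^2(0,\infty)$ norms
with the weight $e^{-\gamma t}$. The norm $N$ of $\|W\|$ is then finite.
Since $\tilde u(0)=0$, equation (\ref{T1}) shows that $\tilde u$ has norm
$O(mN)$, and hence so has the right side of (\ref{T2}). The operator
$L_--\gamma$ is hyperbolic. Therefore $\tilde q$ has norm $O(1+mN)$, and
the unstable component of $\tilde q(0)$, found by integrating back from
infinity, is $O(mN)$. By (\ref{T3}) we have $N\le C(1+mN)$, so $N$ is
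bounded and this component is $O(m)$. That contradicts
$\tilde q(0)=q_-+O(m)$, and {\bf i} follows.

Next let $W(0)$ lie in the real spectral subspace of $A_+$ for
$\re\lambda>-\gamma$, and suppose that $\tilde u(0)=0$. The solution
extends to $t\le0$. The norm $N$ of $\|W\|$ in $L^2(-\infty,0)$ with the
weight $e^{\gamma t}$ is finite. Integrate (\ref{T1}) back from $0$, and
integrate (\ref{T2}) and (\ref{T3}) forward from $-\infty$. This gives
$N\le CmN$, so $W=0$. Thus $W\mapsto\tilde u$ is injective on the subspace,
whose dimension is at most two. The eigenvalues are not real, so they are
simple.

Finally, pair $\lambda\Phi=A_+\Phi$ with $(1-\Delta)^s\Phi$ and take real
parts. The skew multiplier $f\mathcal S$ drops out, leaving
$|\Phi|_{s+1}\le C_s|\Phi|_s$. Since $P\mathcal S=0$, we also have
$|\lambda|\,|P\Phi|_s\le C_s|\Phi|_{s+2}$.
\end{pf}

\subsection{Continuation in the Coriolis Parameter}

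\paragraph{Weighted Spaces.} Let $L^2_\gamma$ denote $L^2(\mathbb R)$ with
the weight $e^{\gamma|t|}$. We regard $\partial_t-A(t)$ as a bounded
operator
\[
\{W\in L^2_\gamma X^1:\ W_t\in L^2_\gamma X^{-1}\}\longrightarrow
L^2_\gamma X^{-1}.
\]
By Lemma \ref{lem-ends}, $A_\pm$ has no spectrum on $\re\lambda=\mp\gamma$.
For fixed $m$ and $f$ this has two standard consequences. Both hold equally
for $\partial_t-L(t)$ in the spaces $Q^s$.
\begin{enumerate}
\item[(a)] The operator has closed range and finite dimensional kernel.
Indeed, Plancherel's theorem inverts $\partial_t-A_\pm$ with the weight
$e^{\pm\gamma t}$. Cutting off in time then bounds $W$ by
$(\partial_t-A)W$ and the norm of $W$ in $L^2([-T,T];X^0)$, for large $T$.
The last term is compact.
\item[(b)] The solutions that are $O(e^{\gamma t})$ as $t\to-\infty$ form a
space whose dimension is the number of eigenvalues of $A_-$ with
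$\re\lambda>\gamma$. Each is asymptotic to a solution of the limiting
equation in the corresponding spectral subspace. A solution that is not in
$L^2_\gamma X^1$ near $+\infty$ is asymptotic to a nonzero solution of
$W_t=A_+W$ in the spectral subspace for $\re\lambda>-\gamma$. The relative
errors are exponentially small in every $X^s$. These statements follow from
the persistence of exponential dichotomies (Henry [1981], \S7.6) and from
Duhamel's formula, since $A(t)-A_\pm$ decays exponentially.
\end{enumerate}

By (b) and Proposition \ref{orbit}, the kernel of $\partial_t-L(t)$ at
$\alpha=\alpha_1$ is spanned by one solution $q_*=-\Lambda\psi_*$, with
$e^{-\sigma t}q_*\to q_-$ as $t\to-\infty$. Using Lemma \ref{lem-I}, we fix
$f_*\ge1$ at which its emission integral does not vanish.

\begin{prop}[Emission.]\label{emission}
There is $m_0>0$ such that, after shrinking $\mathcal J$, the following
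holds for each $m\in(0,m_0]$ and $\alpha\in\mathcal J$. The set of $f\ge1$
for which $\partial_t-A(t)$ has a nontrivial kernel has no finite
accumulation point.
\end{prop}

\begin{pf}
We first show that the kernel is trivial at $f=f_*$. Otherwise there are
$m_j\to0$, $\alpha_j\to\alpha_1$ and solutions $W_j$ of norm one in
$L^2_\gamma X^1$. Integrate (\ref{T1}) from $-\infty$ for $t<0$, and from
$+\infty$ for $t>0$. This shows that $\tilde u_j\to0$ in $L^2_\gamma$. By
(\ref{T2}) and the continuity of the orbit in $\alpha$, we have
$(\partial_t-L)\tilde q_j\to0$ in $L^2_\gamma Q^{-1}$, where $L$ is taken
at $\alpha_1$. By (a), a subsequence of $\tilde q_j$ converges in
$L^2_\gamma Q^1$ to a multiple $aq_*$. Multiplying (\ref{T3}) by
$e^{2\gamma|t|}$ and integrating gives
\[
\tfrac14\le C\int e^{2\gamma|t|}
\big(|\tilde q_j|_{Q^0}^2+|\tilde u_j|^2\big)\,dt ,
\]
so $a\ne0$. Also $\bar u_j\to0$, and
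$\dv u_j=-c_j^{-1}\mathcal D\eta_j\to0$ in distributions. Hence
$u_j\to a\nabla^\perp\psi_*$ weakly in $L^2_\gamma L^2$.

Each $W_j$ satisfies (\ref{exact}), and by (\ref{lin1}),
\[
h_j=-\Delta^{-1}\dv\big(\partial_tv_j-\Delta v_j+\zeta_jU^\perp
+\nabla(U\cdot v_j)+(f_*+Z)u_j^\perp\big).
\]
Insert this into (\ref{exact}) and move all derivatives onto the smooth
coefficients. The identity becomes $\int\av{u_j\cdot\Xi_j}dt=0$, where the
fields $\Xi_j$ are uniformly bounded and converge locally uniformly. The
weight controls the tails, so we may pass to the limit. The result is
$aI(f_*)=0$, a contradiction.

Now fix $m$ and $\alpha$. The operators $\partial_t-A(t)$ depend affinely
on $f$, and by (a) they are semi-Fredholm for every $f\ge1$. For such a
family, the dimension of the kernel is constant on a punctured neighborhood
of each point, and is no larger there than at the point itself (Kato
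[1976], Theorems IV.5.22 and IV.5.31). This constant is locally independent
of the point, and hence is the same along all of $[1,\infty)$. It is zero
at $f_*$.
\end{pf}

\section{Waves on the Attractor}\label{sec-proof}

We can now prove Theorem \ref{main}.

\paragraph{The Choice of Scales.} Take $\alpha_1=0$ to treat $\alpha=0$,
and any fixed $\alpha_1>0$ to treat positive $\alpha$. Choose positive
integers $n_1,n_2$ such that $\beta=n_1L_2/(n_2L_1)$ is allowed by Lemma
\ref{lem-pitch} for $\alpha_1$. Take $\mathcal J$ and $m_0$ from
Proposition \ref{emission}, and arrange that $m_0^2<\gamma/2$.

For a positive integer $n$, measure all lengths in units of
$\ell=L_2/(2\pi nn_2)$ and time in units of $\ell^2/\nu$. Equations
(\ref{PE}) keep their form, with the same $B$ and with unit viscosity.
Functions with periods $2\pi/\beta$ and $2\pi$ in the new units are
periodic on the original layer. The filter width becomes $\alpha/\ell$, the
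Coriolis parameter becomes $\ell^2/(\nu\epsilon)$, and the lowest vertical
wavenumber becomes $m=\pi\ell/H$.

As $n$ varies, $\alpha/\ell$ runs through an arithmetic progression whose
step is proportional to $\alpha$. So there is $\alpha_0>0$, depending only
on $L_1,L_2,H,B$, such that each $\alpha\in[0,\alpha_0)$ admits an $n$ with
$\alpha/\ell\in\mathcal J$ and $m\le m_0$. Fix this $n$. Let
$F=\nabla^\perp\Delta^{-1}G$ and $W^0=(\nabla^\perp\Psi,0)$ be given by
Proposition \ref{orbit}; neither depends on $\epsilon$. Put
$\epsilon_0=\ell^2/\nu$, and let $\Sigma$ correspond to the exceptional set
in Proposition \ref{emission}.

\paragraph{The Linearized Solution.} Let
$\epsilon\in(0,\epsilon_0)\setminus\Sigma$. By Lemma
\ref{lem-ends}\,{\bf i} and (b), equations (\ref{lin1})--(\ref{lin2}) have
a nonzero solution $(u,\eta)$ that lies in $L^2_\gamma X^1$ near $-\infty$
and is $O(e^{\gamma t})$ there. By Proposition \ref{emission} it does not
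lie in $L^2_\gamma X^1$ near $+\infty$. By (b) it is therefore asymptotic
to a nonzero oscillation belonging to the pair of eigenvalues in Lemma
\ref{lem-ends}\,{\bf ii}. Consequently
\[
Y=e^{-m^2t}(u\cos mz,\ \eta\sin mz)
\]
solves the linearization of (\ref{PE}) about $W^0$ and satisfies
(\ref{Yasym}), with the eigenvalue shifted by $-m^2$. In the original
units, Lemma \ref{lem-ends}\,{\bf ii} gives part {\bf ii} of the theorem.

\paragraph{The Nonlinear Solutions.} Let $W_-$ be the limit of $W^0$ at
$-\infty$. Choose $\gamma'\in(0,\gamma/2)$ so that the line
$\re\lambda=\gamma'$ misses the spectrum of the full linearization
$D\mathcal V(W_-)$. Both $W^0-W_-$ and $Y$ are $O(e^{\gamma't})$ as
$t\to-\infty$.

We use the Lyapunov--Perron construction of the unstable manifold (Henry
[1981], \S5.2) on $(-\infty,-T]$, with $T$ large and with the weight
$e^{-\gamma't}$. It shows that the solutions near $W_-$ with
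$W-W_-=O(e^{\gamma't})$ form a finite dimensional $C^1$ manifold. Its
tangent space at $W^0$ consists of all the $O(e^{\gamma't})$ solutions of
the linearized equation, since these solve the linearized fixed point
equation. So there is a $C^1$ curve $W^\delta$ in this manifold with tangent
$Y$ at $W^0$.

By smoothness of the semiflow, $W^\delta$ extends to any given finite time
when $\delta$ is small, and its derivative at $\delta=0$ remains $Y$. Each
$W^\delta$ is bounded in the past, so it lies in $\mathcal A_\epsilon$.
This proves part {\bf i}.\quad$\blacksquare$

\paragraph{Remark on the Hydrostatic Relation.} Let $\alpha>0$ and delete
the term $v_j\partial_zu^j$ from (\ref{PE}). The left side of (\ref{lin1})
then gains $\nabla(V\cdot u)$, which changes neither its curl nor its mean.
The function $r$ gains $-V\cdot u$. This is $O(\delta)$ in Lemma
\ref{lem-Gamma}, so it does not affect the leading term of $\Gamma$. The
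energy balance gains
\[
\av{(V\cdot u)\dv u}=\mu^{-1}\av{(V\cdot v)\dv u}
+O\big(|\zeta|_{Q^0}\|W\|\big),
\]
where we used $\av{\Delta\chi\,V\cdot\nabla\Delta\chi}=0$. This term is
removed by replacing $U$ with $U+V/\mu$ in the correction $J$. The rest of
the proof is unchanged. Thus Theorem \ref{main} and Corollary \ref{noslow}
also hold with the hydrostatic relation as displayed by Holm, Marsden and
Ratiu.

\subsection*{Final Remarks}
\addcontentsline{toc}{section}{Final Remarks}

Viscosity and nonlinear dispersion together do not remove free waves from
the long time dynamics. The force used here is steady, analytic and purely
geostrophic, and the flow it drives is close to the threshold of its first
instability. The theorem concerns the directions in which the attractor
extends, and gives no lower bound for the amplitude of the waves. It is
therefore consistent with the exponential accuracy proved by Temam and
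Wirosoetisno, while showing that their approximate manifold cannot in
general be corrected to an exact attracting one.

Several questions remain. We expect that $\Sigma$ is empty for a typical
force in our construction, since the absence of a wave imposes two real
conditions on one parameter, but we have not proved this. We have not
treated filter widths comparable to the size of the layer, or unequal
diffusivities for momentum and buoyancy. Nor does the theorem exclude local
invariant manifolds that fail to attract, such as the one constructed by
Jacobs [1991] for the five-mode model.

\subsection*{References}
\addcontentsline{toc}{section}{References}
\begin{description}

\item Badin, G., Oliver, M. and Vasylkevych, S. 2018, Geometric Lagrangian
averaged Euler--Boussinesq and primitive equations. arXiv:1806.05053.

\item Camassa, R. 1995, On the geometry of an atmospheric slow manifold.
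{\it Physica D} {\bf 84}, 357--397.

\item Cao, C. and Titi, E.S. 2007, Global well-posedness of the
three-dimensional viscous primitive equations of large scale ocean and
atmosphere dynamics. {\it Ann. of Math.} {\bf 166}, 245--267.

\item Crandall, M.G. and Rabinowitz, P.H. 1973, Bifurcation, perturbation
of simple eigenvalues, and linearized stability. {\it Arch. Rat. Mech.
Anal.} {\bf 52}, 161--180.

\item Hecht, M.W., Holm, D.D., Petersen, M.R. and Wingate, B.A. 2008,
Implementation of the LANS-$\alpha$ turbulence model in a primitive
equation ocean model. {\it J. Comput. Phys.} {\bf 227}, 5691--5716.

\item Henry, D. 1981, {\it Geometric Theory of Semilinear Parabolic
Equations}. Lecture Notes in Math. {\bf 840}, Springer.

\item Holm, D.D., Marsden, J.E. and Ratiu, T.S. 1999, The
Euler--Poincar\'e equations in geophysical fluid dynamics.
arXiv:chao-dyn/9903035.

\item Ilyin, A.A. and Titi, E.S. 2003, Attractors for the two-dimensional
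Navier--Stokes-$\alpha$ model: an $\alpha$-dependence study. {\it J. Dynam.
Diff. Eq.} {\bf 15}, 751--778.

\item Jacobs, S.J. 1991, Existence of a slow manifold in a model system of
equations. {\it J. Atmos. Sci.} {\bf 48}, 893--901.

\item Ju, N. 2007, The global attractor for the solutions to the 3D viscous
primitive equations. {\it Discrete Contin. Dyn. Syst.} {\bf 17}, 159--179.

\item Kato, T. 1976, {\it Perturbation Theory for Linear Operators}, 2nd
edition. Springer.

\item Leith, C.E. 1980, Nonlinear normal mode initialization and
quasi-geostrophic theory. {\it J. Atmos. Sci.} {\bf 37}, 958--968.

\item Lorenz, E.N. 1980, Attractor sets and quasi-geostrophic equilibrium.
{\it J. Atmos. Sci.} {\bf 37}, 1685--1699.

\item Lorenz, E.N. 1992, The slow manifold: what is it? {\it J. Atmos.
Sci.} {\bf 49}, 2449--2451.

\item Lorenz, E.N. and Krishnamurthy, V. 1987, On the nonexistence of a
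slow manifold. {\it J. Atmos. Sci.} {\bf 44}, 2940--2950.

\item Matsuda, M. and Miyatake, S. 2002, Bifurcation analysis of Kolmogorov
flows. {\it Tohoku Math. J.} {\bf 54}, 329--365.

\item Meshalkin, L.D. and Sinai, Ya.G. 1961, Investigation of the stability
of a stationary solution of a system of equations for the plane movement of
an incompressible viscous liquid. {\it J. Appl. Math. Mech.} {\bf 25},
1700--1705.

\item Schochet, S. 1994, Fast singular limits of hyperbolic PDEs. {\it J.
Diff. Eq.} {\bf 114}, 476--512.

\item Seitz, L.R. and Wingate, B.A. 2025, Quasi-geostrophic limiting
dynamics and energetics of the LANS-$\alpha$ model. arXiv:2509.22466.

\item Sivashinsky, G.I. 1985, Weak turbulence in periodic flows. {\it
Physica D} {\bf 17}, 243--255.

\item Temam, R. and Wirosoetisno, D. 2010, Stability of the slow manifold
in the primitive equations. {\it SIAM J. Math. Anal.} {\bf 42}, 427--458.

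\item Temam, R. and Wirosoetisno, D. 2011, Slow manifolds and invariant
sets of the primitive equations. {\it J. Atmos. Sci.} {\bf 68}, 675--682.

\item Vanneste, J. 2013, Balance and spontaneous wave generation in
geophysical flows. {\it Ann. Rev. Fluid Mech.} {\bf 45}, 147--172.

\item Vanneste, J. and Yavneh, I. 2004, Exponentially small
inertia--gravity waves and the breakdown of quasigeostrophic balance. {\it
J. Atmos. Sci.} {\bf 61}, 211--223.

\item Yudovich, V.I. 1965, Example of the generation of a secondary
stationary or periodic flow when there is loss of stability of the laminar
flow of a viscous incompressible fluid. {\it J. Appl. Math. Mech.}
{\bf 29}, 527--544.

\end{description}

\end{document}
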